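\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\lio}{\boldsymbol{\lambda}}
\newcommand{\ov}{\overline}

\title{Bijective substitutions, carries and M\"obius disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the subshift of a bijective
substitution is orthogonal to every aperiodic multiplicative function bounded
by~$1$. A count of carries replaces all the ergodic theory in the known proofs.
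\end{abstract}

\tableofcontents

\section{Introduction}

Sarnak's conjecture \cite{Sa} predicts that if $S$ is a homeomorphism of a
compact metric space $X$ with zero topological entropy, then
\begin{equation}\label{orth}
\frac1N\sum_{n\leq N}F(S^ny)\lio(n)\to0
\quad\text{for all }F\in C(X),\ y\in X,
\end{equation}
when $\lio$ is the M\"obius function $\mob$. Ferenczi, Ku\l aga-Przymus,
Lema\'nczyk and Mauduit \cite[Theorem~5.4]{FKLM} established \eqref{orth} for
the subshifts of bijective substitutions, with $\lio$ an arbitrary aperiodic
multiplicative function bounded by~$1$.\footnote{\emph{Multiplicative} means
that $\lio(mn)=\lio(m)\lio(n)$ for coprime $m,n$. \emph{Aperiodic} means that
$\sum_{n\leq N}\lio(an+b)=o(N)$ for all $a,b\in\N$, so that $\lio$ is orthogonal
to every periodic sequence. For $\mob$, this is the prime number theorem in
arithmetic progressions.} Lema\'nczyk and M\"ullner \cite{LM} extended this to
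all primitive substitutions of constant length. Both proofs rest on structure
theorems for joinings and centralizers. For $\lio=\mob$, there is also an
analytic approach \cite{Dr,Mu}, through the method of Mauduit and Rivat
\cite{MR}.

Our purpose is to prove the theorem of \cite{FKLM} using only expansions in
base $q$ and finite-dimensional linear algebra. The argument also shows that the
convergence in \eqref{orth} is uniform in~$y$.

As in \cite{FKLM,LM}, multiplicativity enters through the criterion of K\'atai
and Bourgain--Sarnak--Ziegler, which we state for families of sequences.

\begin{Th}[\cite{Ka,BSZ}]\label{kbsz}
Let $\mathcal F$ be a family of complex sequences $z=(z_n)$ bounded by~$1$. If
\[
\sup_{z\in\mathcal F}\Big|\sum_{n\leq N}z_{rn}\ov{z_{sn}}\Big|=o(N)
\]
for all sufficiently large primes $r<s$, then
$\sup_{z\in\mathcal F}\big|\sum_{n\leq N}z_n\lio(n)\big|=o(N)$ for every
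multiplicative $\lio$ with $|\lio|\leq1$.
\end{Th}

The task is thus to compare a substitution sequence along $rn+a$ with the same
sequence along $sn+b$, uniformly in $a$ and $b$. We do so with the following
observation. Let $Q\geq s$ be a power of the length of the substitution. While
$n$ advances by $Q$, the number $rn+a$ crosses $r$ multiples of $Q$ and the
number $sn+b$ crosses $s$ of them. Hence, \emph{at some step there is a carry in
$sn+b$ and none in $rn+a$}. Comparing the terms just before and just after this
step eliminates $r$. What is left shows that, on each irreducible component of
the substitution, either the sequence is periodic or some cancellation occurs on
every interval of a fixed length. Self-similarity repeats this cancellation at
all scales.

In Section~\ref{s2}, we recall the proof of Theorem~\ref{kbsz}. In
Section~\ref{s3}, we pass from substitutions to sequences of unitary operators.
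Section~\ref{s4} contains the argument just described, and the main result,
Theorem~\ref{main}, is deduced in Section~\ref{s5}. In Section~\ref{s6}, we
compare the proof with earlier ones and indicate which ideas are borrowed.

\section{Basic tools}\label{s2}

The following standard argument is due to K\'atai \cite{Ka}. We include it so
that the uniformity in Theorem~\ref{kbsz} can be checked.

\begin{proof}[Proof of Theorem~\ref{kbsz}]
Fix a nonempty finite set $\mathcal P$ of sufficiently large primes. Put
$E:=\sum_{p\in\mathcal P}1/p$, and let $\omega(n)$ be the number of
$p\in\mathcal P$ dividing $n$. All error terms below are uniform in
$z\in\mathcal F$. By the Chinese remainder theorem,
$\sum_{n\leq N}(\omega(n)-E)^2\leq(E+o(1))N$. Hence, by the Cauchy--Schwarz
inequality,
\[
E\,\Big|\sum_{n\leq N}z_n\lio(n)\Big|\leq
\Big|\sum_{p\in\mathcal P}\sum_{n\leq N/p}z_{pn}\lio(pn)\Big|+(\sqrt E+o(1))N.
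\]
Replacing $\lio(pn)$ by $\lio(p)\lio(n)$ affects only the terms with $p\mid n$,
so it costs at most $2N\sum_pp^{-2}\leq2N$. Applying Cauchy--Schwarz again and
then the hypothesis, we get
\[
\Big|\sum_{n\leq N}\lio(n)\sum_{\substack{p\in\mathcal P\\ p\leq N/n}}
\lio(p)z_{pn}\Big|^2
\leq N\sum_{r,s\in\mathcal P}\Big|\sum_{n\leq N/\max(r,s)}z_{rn}\ov{z_{sn}}\Big|
\leq(E+o(1))N^2.
\]
Thus $\big|\sum_{n\leq N}z_n\lio(n)\big|\leq\big((2\sqrt E+2)/E+o(1)\big)N$.
Since $\sum_p1/p$ diverges, $E$ can be taken arbitrarily large.
\end{proof}

\section{Basic objects}\label{s3}

Throughout, $q\geq2$ is an integer and $Q$ denotes a power $q^k$ with $k\geq1$.

\subsection{Morse sequences of operators}

\begin{Def}
Let $G$ be a finite group of unitary operators on a finite-dimensional complex
Hilbert space $V\neq\{0\}$. A sequence $(U(n))_{n\geq0}$ in $G$ is a
\emph{Morse sequence} if $U(0)=I$ and, for every $Q$,
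\begin{equation}\label{morse}
U(u+Qt)=U(u)U(t)\quad\text{whenever }0\leq u<Q,\ t\geq0.
\end{equation}
It is \emph{irreducible} if $\{0\}$ and $V$ are the only subspaces invariant
under all $U(n)$.
\end{Def}

Up to a common factor on the right, every pair of consecutive terms of $U$ can
be found on any long enough progression of suitable difference.

\begin{Lemma}\label{pairs}
Let $U$ be a Morse sequence and let $s\geq1$ be coprime to $q|G|$. There exists
$R\geq1$ with the following property. For each $b\geq0$ there is $W\in G$ such
that, for each $m\geq0$, some $0\leq t<R$ satisfies
\[
U(st+b)=U(m)W,\qquad U(st+b+1)=U(m+1)W.
\]
\end{Lemma}

\begin{proof}
Fix a positive multiple $j$ of $s$ with $j\equiv1\bmod|G|$. Given $m$, choose
$Q>m+1$ with $Q\equiv1\bmod s$, and let $m':=m(1+Q+\dots+Q^{j-1})$. Then
$s\mid m'$ and, by \eqref{morse},
\[
U(m')=U(m)^j=U(m),\qquad U(m'+1)=U(m+1)U(m)^{j-1}=U(m+1).
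\]
There are only finitely many pairs $(U(m),U(m+1))$. Hence there is a power $K$
of $q$ such that each of them equals $(U(m'),U(m'+1))$ for some multiple $m'$ of
$s$ with $0\leq m'<K-1$. Given $b$, choose $0\leq t_0<K$ such that $st_0+b=Kc$
for an integer $c$. For $t:=t_0+m'/s$ we have $st+b=m'+Kc$. By \eqref{morse},
the claim holds with $W:=U(c)$ and $R:=2K$.
\end{proof}

\subsection{Bijective substitutions}

Let $A$ be a finite alphabet.

\begin{Def}
A substitution $\theta\colon A\to A^q$ is \emph{bijective} if each of its
columns $\sigma_d\colon\alpha\mapsto\theta(\alpha)[d]$, $0\leq d<q$, is a
permutation of $A$.
\end{Def}

As in \cite{FKLM}, we assume that $\theta(\alpha_0)$ begins with $\alpha_0$ for
some letter $\alpha_0$. Let $x=x[0]x[1]\ldots$ be the fixed point of $\theta$
starting with $\alpha_0$. The subshift $X(\theta)\subset A^\Z$ consists of the
sequences all of whose finite blocks occur in $x$, and $S$ is the left
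shift.\footnote{In \cite{FKLM}, substitutions are also required to be primitive.
We will not need this.}

Replacing $\theta$ by a power preserves $x$ and bijectivity, so we may assume
that $\sigma_0=\mathrm{id}$. For $n=\sum_id_iq^i$ written in base $q$, set
$\sigma_n:=\sigma_{d_0}\sigma_{d_1}\sigma_{d_2}\cdots$. Since
$x[d+qt]=\sigma_d(x[t])$ for $0\leq d<q$, we have
\begin{equation}\label{digits}
x[n]=\sigma_n(\alpha_0),\qquad
\sigma_{u+Qt}=\sigma_u\sigma_t\quad(0\leq u<Q,\ t\geq0).
\end{equation}

\begin{Lemma}\label{coef}
For each $f\colon A\to\C$, the sequence $f(x[n])$ is a finite sum of sequences
$\langle U(n)v,w\rangle$, where $U$ is an irreducible Morse sequence on some
space $V$ and $v,w\in V$.
\end{Lemma}

\begin{proof}
Let $(e_\alpha)$ be the standard basis of $\C^A$ and put
$\Pi(n)e_\alpha:=e_{\sigma_n(\alpha)}$. By \eqref{digits}, $\Pi$ is a Morse
sequence and $f(x[n])=\langle\Pi(n)e_{\alpha_0},\ov f\rangle$. The orthogonal
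complement of a $\Pi$-invariant subspace is invariant, so $\C^A$ is an
orthogonal sum of minimal nonzero invariant subspaces. Decompose $e_{\alpha_0}$
and $\ov f$ accordingly.
\end{proof}

\section{Sarnak's conjecture for Morse sequences of operators}\label{s4}

\subsection{Carries}

Let $U$ be an irreducible Morse sequence which is \emph{not periodic}. Fix
integers $1\leq r<s$ with $s$ coprime to $q|G|$. We equip $\mathrm{End}(V)$ with
the Hilbert--Schmidt norm and consider on it the unitary operators
\[
T(i,j)\colon B\mapsto U(i)BU(j)^*,\qquad i,j\geq0.
\]
The quantity to be estimated is the largest operator norm of a correlation sum:
\[
M(N):=\max_{a,b\geq0}\Big\|\sum_{n=0}^{N-1}T(rn+a,sn+b)\Big\|\leq N.
\]
The maximum exists because $T$ takes finitely many values.

Given $Q$ and $a,b\geq0$, write, for each $u\geq0$,
\[
ru+a=i_u+Qa_u,\qquad su+b=j_u+Qb_u,\qquad 0\leq i_u,j_u<Q.
\]
The carries $a_u$ and $b_u$ are nondecreasing in $u$, and
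\begin{equation}\label{count}
a_Q-a_0=r,\qquad b_Q-b_0=s.
\end{equation}
Moreover, \eqref{morse} gives, for all $u,t\geq0$,
\begin{equation}\label{rec}
T(rn+a,sn+b)=T(i_u,j_u)\,T(rt+a_u,st+b_u),\quad\text{where }n=u+Qt.
\end{equation}

\begin{Lemma}\label{local}
There exists $L\geq1$ such that $M(L)<L$.
\end{Lemma}

\begin{proof}
Take $R$ from Lemma~\ref{pairs}, fix $Q\geq s$ and let $L:=QR+1$. Suppose that
$M(L)=L$. Then, for some $a,b\geq0$ and some $B$ of norm~$1$, the $L$ unit
vectors $T(rn+a,sn+b)B$, $0\leq n<L$, have a sum of norm $L$. Hence they are all
equal.

Since $Q\geq s>r$, the carries $a_u$ and $b_u$ move by steps of $0$ or $1$. By
\eqref{count}, there is $0\leq u<Q$ with
\[
a_{u+1}=a_u,\qquad b_{u+1}=b_u+1.
\]
Apply \eqref{rec} to $n=u+Qt$ and to $n=(u+1)+Qt$, for $0\leq t<R$. It shows
that
\[
Y_0:=U(rt+a_u)\,B\,U(st+b_u)^*\quad\text{and}\quad
Y_1:=U(rt+a_u)\,B\,U(st+b_u+1)^*
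\]
do not depend on $t$ in this range. The common left factor cancels in the
products $Y_k^*Y_0$:
\[
Y_k^*Y_0=U(st+b_u+k)\,B^*B\,U(st+b_u)^*\qquad(k=0,1,\ \ 0\leq t<R).
\]
Let $W$ be given by Lemma~\ref{pairs} for $b_u$, and put $Z:=WB^*BW^*\neq0$.
Then $Y_k^*Y_0=U(m+k)ZU(m)^*$ for \emph{all} $m\geq0$. Comparing with $m=0$, we
obtain
\[
U(m)ZU(m)^*=Z,\qquad U(m+1)ZU(m)^*=U(1)Z.
\]
By the first identity, $Z$ commutes with every $U(m)$. Its range is therefore a
nonzero invariant subspace, so $Z$ is invertible. The second identity now reads
$U(m+1)=U(1)U(m)$. Thus $U(m)=U(1)^m$ is periodic, a contradiction.
\end{proof}

\begin{Prop}\label{decay}
We have $M(N)=o(N)$.
\end{Prop}

\begin{proof}
Take $L$ from Lemma~\ref{local}, put $\delta:=L-M(L)>0$ and fix
$Q\geq(r+s+1)L$. Let $a,b\geq0$. By \eqref{count}, the pair $(a_u,b_u)$ changes
at most $r+s$ times as $u$ runs through $[0,Q)$. So it is constant on some
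interval $[u_0,u_0+L)\subset[0,Q)$. On this interval, $i_u$ and $j_u$ increase
by steps of $r$ and $s$, respectively.

Now sum \eqref{rec} over $0\leq u<Q$ and $0\leq t<N$. The terms with
$u_0\leq u<u_0+L$ add up to
\[
\Big(\sum_{n=0}^{L-1}T(rn+i_{u_0},sn+j_{u_0})\Big)
\Big(\sum_{t=0}^{N-1}T(rt+a_{u_0},st+b_{u_0})\Big),
\]
which has norm at most $M(L)M(N)$. Each of the other $Q-L$ values of $u$
contributes at most $M(N)$. Hence $M(QN)\leq(Q-\delta)M(N)$, and so
$M(Q^k)\leq(Q-\delta)^k$. Cutting $[0,N)$ into intervals of length $Q^k$ and a
remainder, we get $M(N)\leq(1-\delta/Q)^kN+Q^k$ for every $k$. The result
follows.
\end{proof}

\subsection{Orthogonality to multiplicative functions}

\begin{Prop}\label{crit}
Let $U$ be any irreducible Morse sequence on $V$ and let $v,w\in V$. Let $\lio$
be multiplicative and aperiodic, with $|\lio|\leq1$. Then, for each $Q$ and each
$c\in\Z$,
\[
\sup_{h\geq0}\Big|\sum_{\substack{n\leq N\\ n\equiv c\bmod Q}}
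\langle U(n+h)v,w\rangle\,\lio(n)\Big|=o(N).
\]
\end{Prop}

\begin{proof}
We may assume that $\|v\|,\|w\|\leq1$. For $h\geq0$, put
$z_n:=\langle U(n+h)v,w\rangle$ if $n\equiv c\bmod Q$, and $z_n:=0$ otherwise.
Let $\mathcal F$ be the family of these sequences. If $U$ is periodic, then
$\mathcal F$ is a finite family of periodic sequences, and the aperiodicity of
$\lio$ suffices.

Otherwise, let $r<s$ be primes larger than $q|G|$, and put $B:=vv^*$. Then
\[
z_{rn}\ov{z_{sn}}=\big\langle\big(T(rn+h,sn+h)B\big)w,w\big\rangle
\quad\text{if }rn\equiv sn\equiv c\bmod Q,
\]
and $z_{rn}\ov{z_{sn}}=0$ for the other $n$. This condition depends only on
$n\bmod Q$. Writing $n=u+Qt$ with $1\leq u\leq Q$ and applying \eqref{rec} for
each $u$, we obtain
\[
\Big|\sum_{n\leq N}z_{rn}\ov{z_{sn}}\Big|\leq Q\big(M(\lfloor N/Q\rfloor)+1\big).
\]
This bound is independent of $h$, and it is $o(N)$ by
Proposition~\ref{decay}. Theorem~\ref{kbsz} completes the proof.
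\end{proof}

\section{Application to bijective substitutions}\label{s5}

\begin{Th}\label{main}
Let $\theta$ be a bijective substitution and let $F\in C(X(\theta))$. Let
$\lio\colon\N\to\C$ be multiplicative and aperiodic, with $|\lio|\leq1$. Then
\[
\frac1N\sum_{n\leq N}F(S^ny)\lio(n)\to0\quad\text{as }N\to\infty,
\]
uniformly in $y\in X(\theta)$. Taking $\lio=\mob$ gives Sarnak's conjecture for
$(S,X(\theta))$.
\end{Th}

\begin{proof}
By uniform approximation and scaling, we may assume that
$F(y)=\Phi(y[-\ell,\ell])$ for some $\Phi\colon A^{2\ell+1}\to\C$ with
$|\Phi|\leq1$. For any $y$ and $N$, the block $y[-\ell,N+\ell]$ occurs in $x$ at
some position $h\geq0$. Hence
\[
F(S^ny)=\Phi(x[n+h,\,n+h+2\ell])\quad\text{for }1\leq n\leq N.
\]
Fix $Q>2\ell$. If $n+h\equiv u\bmod Q$ with $0\leq u<Q-2\ell$, then
\eqref{digits} gives
\[
x[n+h+j]=\sigma_{u+j}\sigma_u^{-1}(x[n+h])\quad\text{for }0\leq j\leq2\ell.
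\]
So $F(S^ny)=f_u(x[n+h])$, where $f_u\colon A\to\C$ depends only on $u$ and
$\Phi$. At most $2\ell(N/Q+1)$ values of $n\leq N$ are not of this form.
Therefore, for every $y$,
\[
\Big|\sum_{n\leq N}F(S^ny)\lio(n)\Big|\leq2\ell\Big(\frac NQ+1\Big)+
\sum_{u=0}^{Q-2\ell-1}\max_{0\leq c<Q}\,\sup_{h\geq0}
\Big|\sum_{\substack{n\leq N\\ n\equiv c\bmod Q}}f_u(x[n+h])\lio(n)\Big|.
\]
By Lemma~\ref{coef} and Proposition~\ref{crit}, the sum over $u$ is $o(N)$.
Divide by $N$, let $N\to\infty$, and then let $Q\to\infty$.
\end{proof}

\begin{Remark}
In \cite{AKLR,LM}, uniform convergence in $y$ is obtained for multiplicative
functions satisfying an additional condition on short intervals.
Theorem~\ref{main} needs no such condition.
\end{Remark}

\section{Comparison with other methods}\label{s6}

\paragraph{The ergodic proofs.}
The proof in \cite{FKLM} represents a cover of $X(\theta)$ as a continuous group
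extension of a Toeplitz system and lifts generic points from an odometer. It
then separates the powers $S^r$ and $S^s$ by combining three structure theorems.
These describe the ergodic joinings of group extensions \cite{Me}, the
measure-theoretic centralizer of a bijective substitution \cite{LeMe}, and the
eigenvalues of a substitution \cite{De}. The proof in \cite{LM} relativizes this
scheme and uses the finiteness of the essential centralizer \cite{HP}.

None of these results is used above. Lemma~\ref{local} does the work of the
structure theorems, and the maximum over $a,b$ in the definition of $M(N)$
removes the need for generic points. On the other hand, \cite{FKLM} also treats
some non-bijective examples, such as the Rudin--Shapiro sequence, and
\cite{LM} treats all primitive substitutions of constant length. We make no
claim about those cases.

\paragraph{Digital methods.}
The sequence $(\sigma_n)$ is the fixed point of the group cover substitution of
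\cite{FKLM}. Studying it through irreducible unitary representations, with the
periodic ones set aside, is an idea of Drmota and Morgenbesser \cite{DM}. It is
also used in \cite{Dr,Mu}, where it is combined with the estimates of
\cite{MR} rather than with Theorem~\ref{kbsz}.

The elementary arguments closest to ours concern scalar sequences. Correlations
along $rn$ and $sn$ were studied by Indlekofer and K\'atai \cite{IK} for
$q$-multiplicative functions, by Dartyge and Tenenbaum \cite{DT} for the sum of
digits, and by Tao \cite{Ta} for the Rudin--Shapiro sequence. Konieczny
\cite{Ko} proved that a $q$-semimultiplicative sequence is almost periodic or
satisfies the criterion of K\'atai, and he too accumulates local cancellation
over many scales. For the Zeckendorf sum of digits, Drmota, M\"ullner and
Spiegelhofer \cite{DMS} construct an addition which produces a carry for only
one of the two multipliers. They also repeat a block of digits to control a
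residue, as we do in Lemma~\ref{pairs}.

Theorem~\ref{main} requires noncommuting values and arbitrary points of the
subshift. What is added here is Lemma~\ref{local}, which deals with both: the
count \eqref{count} finds the required carry for all $a$ and $b$, and the
products $Y_k^*Y_0$ remove the multiplier $r$ without any commutativity.

\end{document}
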